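\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\z{\mathbb Z}
\def\p{\mathbb P}
\def\e{\mathbb E}
\def\q{\mathbb Q}
\def\N{\mathcal N}
\def\G{\mathcal G}
\def\be{\mathbf e}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\Var{\mathrm{Var}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Pattern counts in lattice trees]{A central limit theorem for pattern counts in high-dimensional lattice trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of occurrences of a pattern in a uniformly chosen lattice tree with $n$ vertices in $\z^d$. For the nearest-neighbour model in high dimensions, and for sufficiently spread-out models in every dimension $d>8$, we prove a law of large numbers, linear asymptotics for the variance, and a central limit theorem with a polynomial rate. The limiting variance is zero only in trivial cases. It follows that the uniform lattice tree has a local limit. The proof combines a decomposition at the branch point of three uniform vertices, a grafting argument, a truncation of the avoidance constraint in the tree distance, and an induction on scales for exponential moments.
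\end{abstract}
\maketitle

\section{Introduction}

Let $\N\subset\z^d$ be either $\{x:\|x\|_1=1\}$ (the nearest-neighbour model) or $\{x:0<\|x\|_\infty\le L\}$ (the spread-out model), and join $x$ to $y$ when $y-x\in\N$. A \emph{lattice tree} $T$ is a finite connected acyclic subgraph of this graph, and $|T|$ is its number of vertices. Let $\tau_n$ be the number of lattice trees with $n$ vertices that contain the origin, and let $\p_n$ be the uniform law on them. This is the standard model of a branched polymer. We consider \emph{local statistics}
\begin{equation}\label{def-F}
F(T)=\sum_{x\in T}f(T-x),
\end{equation}
where $f(T)$ depends only on the vertices and edges of $T$ in a fixed box $[-\rho,\rho]^d$. Examples are the number of leaves, the number of vertices of a given degree, the perimeter, and the number of contacts of the polymer with itself.

Pattern counts are the basic case. A \emph{pattern} is a pair $(P_1,P_2)$ of disjoint finite sets of vertices and edges, with $P_1\neq\emptyset$. A tree contains the pattern if it contains all of $P_1$ and nothing of $P_2$, and the pattern is \emph{proper} if arbitrarily large trees contain it. Kesten \cite{Kesten} proved a pattern theorem for self-avoiding walks. Madras \cite[Theorem 2.1 and Proposition 3.1]{Madras} obtained its analogue for lattice trees: for each proper pattern there is $\eps>0$ such that, outside an event of exponentially small $\p_n$-probability, $T$ contains at least $\eps n$ translates of it. This does not say that the frequency of the pattern converges. As far as we know, convergence was open in every dimension $d\ge2$, even for the number of leaves, and so were the order and the law of the fluctuations.

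For Galton--Watson trees conditioned on their size, Janson \cite{Janson} proved a central limit theorem (CLT) for a large class of additive functionals. There, disjoint subtrees are independent given their sizes. In a lattice tree all parts have to avoid each other, and $\p_n$ has no such product structure.

In high dimensions the global behaviour of lattice trees is known through the lace expansion. Hara and Slade \cite{HS90,HS92} computed the critical exponents, and Derbez and Slade \cite{DS} identified the scaling limit as the integrated super-Brownian excursion. We work in the same setting:
\begin{equation}\label{assumption}
\begin{cases}
d\text{ is sufficiently large},&\text{in the nearest-neighbour model};\\
d>8\text{ and }L\text{ is sufficiently large},&\text{in the spread-out model}.
\end{cases}
\end{equation}
We need only two results of this theory. Write $\jb x:=\max(|x|,1)$. Under \eqref{assumption}, there are $\mathfrak a,\delta_0>0$ and $\lambda>1$ such that
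\begin{align}
\tau_n&=\mathfrak a\,\lambda^n n^{-3/2}\big(1+O(n^{-\delta_0})\big),\label{count}\\
G(x)&:=\sum_{T\ni0,x}\lambda^{-|T|}=O(\jb x^{2-d}).\label{twopoint}
\end{align}
The first is due to Hara and Slade \cite{HS92}. The second is due to Hara, van der Hofstad and Slade \cite{HHS} for the spread-out model, and to Hara \cite{Hara} for the nearest-neighbour model.

For a translation-invariant function $F$ of lattice trees, define its \emph{defect} by
\[
\partial F(T):=\max|F(S)-F(S')-F(S'')|,
\]
where $S$ runs over the subtrees of $T$, and $S',S''$ are the two trees left when an edge of $S$ is deleted. The defect of a single vertex is $0$. Here is our main result.

\begin{theorem}\label{T:main}
Assume \eqref{assumption}. Let $F$ be a local statistic, or a translation-invariant function with bounded defect. There are $c\in\mathbb R$, $\sigma\ge0$ and $\delta>0$ such that
\begin{equation}\label{meanvar}
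\e_n[F]=cn+O(n^{1/2-\delta}),\qquad \Var_n(F)=\sigma^2n+O(n^{1-\delta}).
\end{equation}
If $\sigma>0$, then, with $\mathtt g$ a standard Gaussian variable,
\begin{equation}\label{clt}
\sup_{y\in\mathbb R}\Big|\p_n\Big(\frac{F-cn}{\sigma\sqrt n}\le y\Big)-\p(\mathtt g\le y)\Big|=O(n^{-\delta}).
\end{equation}
For a local statistic, $\sigma=0$ if and only if $F(T)-c|T|$ is bounded over all lattice trees.
\end{theorem}

\begin{corollary}\label{C:main}
Assume \eqref{assumption}.
\begin{enumerate}
\item Let $F$ count the translates of a proper pattern other than $(\{x\},\emptyset)$, $x\in\z^d$. Then $c>0$ and $\sigma>0$.
\item In the product topology, $\p_n$ converges weakly to a law $\p_\infty$ on infinite trees. For the statistic \eqref{def-F}, $c=\e_\infty[f]$.
\end{enumerate}
\end{corollary}

The proof uses a discrete form of Aldous' decomposition of the continuum random tree \cite{Aldous}. Choose three independent uniform vertices of $T$, and let $T_1,T_2,T_3$ be the branches at their branch point that contain them (see Section \ref{s:three}). Call a tree modulo translation a \emph{shape}. Let $\q_m$ be the law of three shapes obtained by drawing positive integers $n_1+n_2+n_3=m$ with probability proportional to $(n_1n_2n_3)^{-1/2}$, and then independent uniform shapes of these sizes. For $n\ge4$, let $\Delta_n$ be the total variation distance from the law of the shapes of $(T_1,T_2,T_3)$ to the set of mixtures of the $\q_m$, $n-n^{1/4}\le m<n$. Let $\overline\q_n$ be a mixture at this distance. We will deduce \eqref{meanvar} and \eqref{clt} from the following two estimates: for some $c\in\mathbb R$ and $\delta>0$,
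\begin{align}
&\e_n|F-cn|^p=O(n^{p/2+\eps})\qquad\text{for all }p\ge1,\ \eps>0;\label{cond-a}\\
&\Delta_n=O(n^{-\delta}).\label{cond-b}
\end{align}
The deduction follows the contraction method for recursive distributions, for which see Neininger and R\"uschendorf \cite{NR}.

The three branches interact through the probability that they avoid each other when glued at uniform vertices. We truncate this avoidance event to balls for the tree distance around the gluing points, a technique used by Bai and Hu \cite{BH} for the range of a tree-indexed random walk. The truncated probability is an average of local quantities over each branch. Thus \eqref{cond-b} requires concentration, while \eqref{cond-a} requires independence. We enter this circle by proving a law of large numbers without any rate (Proposition \ref{P:lln}). It gives $\Delta_n\to0$, which turns out to be enough for \eqref{cond-a}. Concentration with a rate then gives \eqref{cond-b}.

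\begin{remark}
(i) The matching, independence and domination numbers of $T$ have bounded defect, as does the logarithm of its number of matchings. The proofs of \eqref{meanvar} and \eqref{clt} apply to every translation-invariant $F$ such that
\begin{equation}\label{admissible}
F(T)=O(|T|),\qquad \p_n(\partial F>n^\eps)=O(n^{-k})\quad\text{for all }\eps,k>0.
\end{equation}

(ii) The existence of an infinite lattice tree in high dimensions was conjectured by van der Hofstad \cite[Section 5.3]{vdH}. Corollary \ref{C:main} provides one. We do not compare it with the particular limits proposed there.

(iii) We use \eqref{assumption} only through \eqref{count}, \eqref{twopoint} and $d>8$. The last condition ensures that two independent large trees rooted far apart rarely meet. The case $d\le8$ and the case of lattice animals are not covered.
\end{remark}

Section \ref{s:pre} contains intersection estimates and the decomposition. The law of large numbers is proved in Section \ref{s:lln}, and $\Delta_n$ is estimated in Section \ref{s:dec}. Section \ref{s:exp} establishes \eqref{cond-a} and \eqref{cond-b}, and Section \ref{s:clt} completes the proofs of the results above.

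We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the lattice, and $a\asymp b$ if also $b\lesssim a$. Further dependence is shown by subscripts. In Lemma \ref{L:adm}, in the proof of \eqref{cond-a} and in Section \ref{s:clt}, constants may also depend on $F$. The exponent $\delta>0$ may decrease from line to line. The coordinate vectors are $\be_1,\dots,\be_d$, and $\mathtt d_T$ is the graph distance in $T$. Under $\p_n$ the shape is uniform, and given the shape the origin is a uniform vertex. We also write $\p_n$ for the law of the shape.

\section{Preliminaries}\label{s:pre}

\subsection{Intersection estimates}
For $0<z\le1$, define a probability measure on trees containing $0$ by
\[
\nu_z(T):=\chi_z^{-1}|T|\lambda^{-|T|}e^{-z|T|}.
\]
By \eqref{count}, the normalizing constant satisfies $\chi_z\asymp z^{-1/2}$, and
\begin{equation}\label{mixture}
\nu_z\asymp\sum_{n\ge1}z^{1/2}n^{-1/2}e^{-zn}\,\p_n.
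\end{equation}
We will use the elementary bounds (see \cite[Proposition 1.7]{HHS})
\begin{equation}\label{conv}
\sum_y\jb y^{-a}\jb{x-y}^{-b}\lesssim_{a,b}
\begin{cases}\jb x^{-a},&0<a<d<b,\\ \jb x^{d-a-b},&a,b<d<a+b.\end{cases}
\end{equation}
In particular $G^{*j}(x)\lesssim\jb x^{2j-d}$ for $j\le4$.

\begin{lemma}\label{L:onetree}
Uniformly in $z$, for all $x\in\z^d$ and $r,k\ge1$,
\begin{align}
\nu_z(x\in T)&\lesssim\jb x^{4-d},\label{hit}\\
\nu_z\big(x\in T,\ \mathtt d_T(0,x)>r\big)&\lesssim r^{-1},\label{hitfar}\\
\sum_{x_1,\dots,x_k}\nu_z(x_1,\dots,x_k\in T)^2&\lesssim_k1.\label{ell2}
\end{align}
\end{lemma}

\begin{proof}
We use tree-graph inequalities, as in \cite{AN,HS90}. Write the factor $|T|$ in $\nu_z$ as a sum over $u\in T$. Let $S$ be the subtree spanned by $0,x_1,\dots,x_k$, and let $y$ be the vertex of $S$ nearest to $u$ in $T$. Deleting the edges of $S$ leaves one component for each vertex of $S$, which we call a rib. Remove the rib of $y$, keeping $y$. The sum over this rib and over $u$, with the avoidance constraint dropped, is at most $\lambda\chi_z$. Hence
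\begin{equation}\label{rib}
\nu_z(x_1,\dots,x_k\in T)\le\lambda\sum_{T\ni0,x_1,\dots,x_k}\lambda^{-|T|}\,|S|.
\end{equation}
The tree $S$ is an edge-disjoint union of $2k-1$ paths, possibly trivial, indexed by the edges of a planted binary tree with $k$ labelled leaves. Write $|S|$ as a sum over $y\in S$, and cut one path through $y$ in two. Assign each rib to one path through its base. Summing freely over the resulting subtrees bounds \eqref{rib} by a constant times a finite sum of diagrams $W(0;x_1,\dots,x_k)$. A diagram is a planted binary tree with its root at $0$, its leaves at the $x_i$, and its other vertices summed over $\z^d$. One edge, called doubled, carries a factor $G*G$, and each other edge carries $G$.

For $k=1$ this gives \eqref{hit}. For \eqref{hitfar} we may insert a further factor $|S|/r$ in \eqref{rib}. The path is then cut in three, and we get the bound $r^{-1}G^{*3}(x)\lesssim r^{-1}$.

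For a diagram with at most one doubled edge, set
\[
K_W(y):=\sum_{x_1,\dots,x_k}W(0;x_1,\dots,x_k)\,W(y;x_1,\dots,x_k).
\]
We claim that $K_W(y)\lesssim_k\jb y^{4-d}$ if no edge is doubled, and $K_W(y)\lesssim_k\jb y^{8-d}$ otherwise. Taking $y=0$ then gives \eqref{ell2}. For $k=1$, $K_W$ is $G^{*2}$ or $G^{*4}$. For $k>1$, let $W_1,W_2$ be the two diagrams above the root edge. Then $K_W=G^{*j}*(K_{W_1}K_{W_2})$, with $j=4$ if the root edge is doubled and $j=2$ if not. If neither $W_i$ has a doubled edge, then $K_{W_1}K_{W_2}\lesssim_k\jb\cdot^{8-2d}$, and $2d-8>d$. If one of them has, then $j=2$ and $K_{W_1}K_{W_2}\lesssim_k\jb\cdot^{4-d}$. In both cases \eqref{conv} completes the induction.
\end{proof}

\begin{corollary}\label{C:twotrees}
Let $T,T'$ be independent with laws $\nu_z,\nu_{z'}$. Uniformly in $z,z'$ and $x$,
\begin{align}
\p\big(T\cap(T'+x)\ne\emptyset\big)&\lesssim\jb x^{8-d},\label{meet}\\
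\p\big(\exists\,y\in T\cap(T'+x):\mathtt d_T(0,y)>r\big)&\lesssim r^{-1/6},\label{meetfar}\\
\e\big[|T\cap(T'+x)|^k\big]&\lesssim_k1.\label{meetmom}
\end{align}
\end{corollary}

\begin{proof}
The first two are union bounds over the common vertex $y$. For \eqref{meetfar}, use $\min(\jb y^{4-d},r^{-1})\le r^{-1/6}\jb y^{5(4-d)/6}$ and the fact that $\frac{11}6(d-4)>d$ for $d\ge9$. The last bound follows from \eqref{ell2} by the Cauchy--Schwarz inequality.
\end{proof}

A function with bounded defect clearly satisfies \eqref{admissible}. The defect of a local statistic can be of order $n$, but this is unlikely.

\begin{lemma}\label{L:adm}
Every local statistic satisfies \eqref{admissible}.
\end{lemma}

\begin{proof}
Let $I(T',T'')$ be the number of pairs $(x,y)\in T'\times T''$ with $\|x-y\|_\infty\le\rho$. For an edge $e$ of $T$, let $I_e$ be this number for the two components of $T\setminus e$. Cutting a subtree of $T$ at $e$ changes only those terms of \eqref{def-F} whose vertex belongs to such a pair. So $\partial F\lesssim\max_eI_e$. Translating an endpoint of $e$ to the origin gives
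\[
\e_n\Big[\sum_eI_e^k\Big]\le\frac n{\tau_n}\sum_{a+b=n}\tau_a\tau_b\sum_{x\in\N}\e_a\otimes\e_b\big[I(T',T''+x)^k\big].
\]
By \eqref{mixture}, $\p_a\lesssim n\,\nu_{1/n}$ for $a\le n$. By \eqref{count}, $\sum_{a+b=n}\tau_a\tau_b\lesssim\tau_n$. Thus \eqref{meetmom} bounds the right side by $C_kn^3$. We conclude by Markov's inequality with $k$ large.
\end{proof}

\subsection{The three-point decomposition}\label{s:three}
Let $T$ have law $\p_n$, and let $u_1,u_2,u_3$ be independent uniform vertices of $T$. Let $o$ be the unique vertex common to the three paths between them.
\begin{enumerate}
\item If $u_i\ne o$, let $T_i$ be the component of $T\setminus\{o\}$ containing $u_i$. Otherwise let $T_i:=\emptyset$.
\item Let $T_0$ be the subtree formed by the remaining vertices, and put $n_i:=|T_i|$.
\item Translate everything so that $o=0$.
\end{enumerate}
We set $F(\emptyset):=0$, and let $\p_0$ be the point mass at $\emptyset$. At most three edges have been cut, so
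\begin{equation}\label{cut}
\Big|F(T)-\sum_{i=0}^3F(T_i)\Big|\le3\,\partial F(T).
\end{equation}

Let $S_0\ni0$ be a tree and $S_1,S_2,S_3$ be nonempty shapes, with sizes $n_i$ adding up to $n$. Let $v_i$ be independent uniform vertices of the $S_i$, and define
\begin{equation}\label{def-w}
w:=\sum_{x_1,x_2,x_3\in\N}\p\big(S_0\text{ and the }S_i-v_i+x_i,\ i=1,2,3,\text{ are pairwise disjoint}\big)\le|\N|^3.
\end{equation}
There are $n^2\tau_n$ shapes with three marked vertices. Choosing the $x_i$, $v_i$ and $u_i$, we see that $(n_1n_2n_3)^2w$ of them produce $(S_0,\dots,S_3)$. Since $\p_{n_i}(S_i)=n_i/\tau_{n_i}$, the probability of this outcome is
\begin{equation}\label{exact}
\frac{w(S_0,S_1,S_2,S_3)}{n^2\tau_n}\prod_{i=1}^3n_i\tau_{n_i}\p_{n_i}(S_i).
\end{equation}
The formula stays true when some $S_i$ are empty, if these indices are omitted from \eqref{def-w} and from the product.

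\begin{lemma}\label{L:dom}
For nonnegative translation-invariant functions $\phi,\phi_0,\dots,\phi_3$,
\begin{equation}\label{dom}
\e_n\Big[\prod_{i=0}^3\phi_i(T_i)\Big]\lesssim n^{-1/2}\sum_{\substack{n_0+\dots+n_3=n\\ n_0\ge1}}\frac{\e_{n_0}[\phi_0]}{n_0^{3/2}}\prod_{i=1}^3\frac{\e_{n_i}[\phi_i]}{\sqrt{n_i\vee1}},
\end{equation}
\begin{equation}\label{marg}
\e_n[\phi(T_0)]\lesssim\sum_{k=1}^n\frac{\e_k[\phi]}{k^{3/2}},\qquad
\e_n[\phi(T_i)]\lesssim\frac1{\sqrt n}\sum_{k=0}^{n-1}\frac{\e_k[\phi]}{\sqrt{k\vee1}}\quad(i=1,2,3).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{dom}, insert \eqref{count} in \eqref{exact}. Then \eqref{marg} follows because $\sum_{a+b=m}(a\vee1)^{-1/2}(b\vee1)^{-1/2}$ is bounded in $m$.
\end{proof}

The next lemma extends a bound on exponential moments from sizes up to $N$ to all sizes.

\begin{lemma}\label{L:crit}
There is a constant $C_*$, depending only on the lattice, with the following property. Let $\phi\ge0$ be translation invariant, and suppose that $\phi(T)\le3\phi(T')\phi(T'')$ whenever deleting an edge of $T$ leaves $T'$ and $T''$. If $\e_n[\phi^4]\le4$ for $1\le n\le N$, then
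\[
\e_n[\phi]\le C_*e^{C_*n/N}\qquad\text{for all }n\ge1.
\]
\end{lemma}

\begin{proof}
Since $\phi(T)\le(3\sqrt2)^{|T|}$, we may assume that $N$ is large. Put $\phi(\emptyset):=1$ and
\[
a_n:=(n\vee1)^{-1/2}\,\e_n[\phi^4]\quad(n\ge0),\qquad b_n:=a_n/n\quad(n\ge1).
\]
We have $\phi(T)\le27\prod_{i=0}^3\phi(T_i)$, so \eqref{dom} gives $na_n\lesssim(b*a*a*a)_n$. The only term on the right with an index equal to $n$ is $b_n$, and for $n>N$ it can be absorbed in the left side.

Let $z:=K/N\le1$, with a constant $K\ge1$ to be chosen. Put $\alpha_M:=\sum_{n\le M}a_ne^{-zn}$ and $\beta_M:=\sum_{n\le M}b_ne^{-zn}$. By hypothesis, $\alpha_N\le\alpha:=C\sqrt{N/K}$ and $\beta_N\le12$. For $M\ge N$,
\[
\alpha_{M+1}\le\alpha+\frac{C'}N\beta_M\alpha_M^3,\qquad\beta_M\le12+\frac{\alpha_M}N.
\]
If $\alpha_M\le2\alpha$, then $\beta_M\lesssim1$ and $\alpha_{M+1}\le\alpha(1+C''/K)$. Here $C,C',C''$ do not depend on $K$. Taking $K\ge C''$, we obtain by induction that $\alpha_\infty\lesssim\sqrt N$ and $\beta_\infty\lesssim1$.

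For $n>N$, \eqref{marg} now gives $\e_n[\phi(T_i)^4]\lesssim e^{zn}$ for $0\le i\le3$. H\"older's inequality yields $\e_n[\phi]\lesssim e^{zn}$.
\end{proof}

\section{A law of large numbers}\label{s:lln}

For $v\in T$ and $r\ge1$, let $B_r(T,v)$ be the subtree $\{x\in T:\mathtt d_T(v,x)\le r\}$, translated by $-v$. An \emph{$r$-average} is a function
\[
X(T)=\frac1{|T|}\sum_{v\in T}f(B_r(T,v)),\qquad0\le f\le1.
\]
Cutting an edge affects only the vertices within distance $r$ of it. So $|T|X(T)$ has defect $\lesssim r^d$.

\begin{proposition}\label{P:lln}
Under $\p_n$, every $r$-average $X$ converges in probability to a constant $c_X$.
\end{proposition}

We first find one range of sizes in which $X$ is concentrated. Let $\eta$ be the reciprocal of an integer larger than $1$. Let $\pi_N$ be the law that gives probability $Z_N^{-1}\lambda^{-|T|}$ to each tree $T\ni0$ with $\eta N<|T|\le N$. By \eqref{count}, $Z_N\asymp_\eta N^{-1/2}$ and $\pi_N\lesssim_\eta\nu_{1/N}$.

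\begin{lemma}\label{L:onescale}
For every $\eta$ and every $\eps>0$, there are arbitrarily large $N$ such that $\int|X-c|\,d\pi_N\le2\eps$ for some $c=c(N)\in[0,1]$.
\end{lemma}

The idea is that two trees with different averages can be grafted side by side onto a much larger tree, and that no tree has room for such pairs at too many scales.

\begin{proof}
Let $S$ be a tree rooted at a vertex $u$. Put $g(v):=f(B_r(S,v))$. Let $S_v$ consist of $v$ and its descendants, let $\bar g_v$ be the mean of $g$ on $S_v$, and let $V_v:=\sum_{x\in S_v}(g(x)-\bar g_v)^2$. Then
\[
V_v\ge\sum_{v'\text{ child of }v}\big(V_{v'}+|S_{v'}|(\bar g_{v'}-\bar g_v)^2\big).
\]
Let $h_{S,u}(v)$ be the maximum of $|S_{v'}|\wedge|S_{v''}|$ over pairs of children of $v$ with $|\bar g_{v'}-\bar g_{v''}|\ge\eps/2$, or $0$ if there is no such pair. Summing the last display over $v$ gives
\begin{equation}\label{budget}
\sum_{v\in S}h_{S,u}(v)\le8\eps^{-2}V_u\le8\eps^{-2}|S|.
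\end{equation}

Let $U_1,U_2,U_3$ be independent trees with laws $\pi_N,\pi_N,\nu_z$. For an integer $R$, let $I_i$ be the path of unit steps from $0$ to $R\be_i$. Call the triple \emph{separated} if the trees $U_i+R\be_i$ are pairwise disjoint and $U_i+R\be_i$ misses $I_j$ whenever $j\ne i$. By \eqref{hit} and \eqref{meet}, this fails with probability $\lesssim_\eta R^{8-d}+R^{5-d}$. Fix $R$ so that it fails with probability at most $\eps/2$, for all $N$ and $z$.

Given a separated triple, join $0$ to each $U_i+R\be_i$ by following $I_i$ up to its first vertex in that tree. The result is a lattice tree $S$ with $0\le|S|-\sum_i|U_i|\le3R$. The triple can be recovered from $S$ and the three hitting points, so each $S$ comes from at most $R^3$ triples.

Root $S$ at a vertex $u$ of $U_3+R\be_3$. The children of $0$ are then $\be_1$ and $\be_2$. For $i=1,2$, the tree $S_{\be_i}$ is $U_i+R\be_i$ with fewer than $R$ vertices added, so $|\bar g_{\be_i}-X(U_i)|\lesssim_{r,R}(\eta N)^{-1}$. Thus there is $N_0$ such that, for $N\ge N_0$, the inequality $|X(U_1)-X(U_2)|>\eps$ implies $h_{S,u}(0)\ge\eta N$.

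Let $p_N:=\p(|X(U_1)-X(U_2)|>\eps)$. We sum over those $N\in[N_0,1/z]$ that are powers of $1/\eta$. The corresponding laws $\pi_N$ have disjoint supports, and $z(|S|-|U_3|)\le2+3R$. Writing the factor $|U_3|$ in $\nu_z$ as a sum over $u$, we get
\begin{align*}
\chi_z\sum_NZ_N^2\,\eta N\,(p_N-\eps/2)^+
&\lesssim_R\sum_{S\ni0}\lambda^{-|S|}e^{-z|S|}\sum_{u\in S}h_{S,u}(0)\\
&=\sum_{S\ni0}\lambda^{-|S|}e^{-z|S|}\sum_{v\in S}h_{S,0}(v)\ \le\ 8\eps^{-2}\chi_z.
\end{align*}
The equality comes from translating by $-u$, and the last step is \eqref{budget}. Since $Z_N^2N\asymp_\eta1$, letting $z\to0$ shows that $\sum_N(p_N-\eps/2)^+<\infty$. So $p_N\le\eps$ for arbitrarily large $N$. For these $N$ we have $\e|X(U_1)-X(U_2)|\le2\eps$, and we take $c=X(U_2)$ for a suitable value of $U_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lln}]
Take $N$ and $c$ from Lemma \ref{L:onescale}, and let $H(T):=|T|(X(T)-c)$, so that $|H(T)|\le|T|$. By \eqref{cut} and \eqref{marg}, for every $n\le N$,
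\[
\e_n|H|\lesssim_r\sqrt N+\sum_{k\le N}\e_k|X-c|\le\sqrt N+\eta N+C_\eta\eps N.
\]
Fix $K\ge1$. By choosing first $\eta$, then $\eps$, and then $N$, we can ensure that $\partial H\le N/K$ for all trees, and that for all $n\le N$,
\[
\e_n\big[e^{4K|H|/N}\big]\le1+e^{4K}\,\e_n|H|/N\le4.
\]
Lemma \ref{L:crit} applies to $\phi=e^{K|H|/N}$. By Markov's inequality,
\[
\p_n\big(|X-c|>2C_*/K\big)\le C_*e^{-C_*n/N}\longrightarrow0,\qquad n\to\infty.
\]
For every $K$ there is thus a constant $c$ with this property. These constants converge as $K\to\infty$, and their limit is $c_X$.
\end{proof}

For fixed $r$ there are finitely many possible balls $B_r(T,v)$. Therefore
\begin{equation}\label{omega}
\omega_n(r):=\sup_X\ \sup_{k\ge\sqrt n}\e_k|X-c_X|\longrightarrow0,\qquad n\to\infty,
\end{equation}
where the first supremum is over all $r$-averages.

\section{Asymptotic independence of the branches}\label{s:dec}

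\begin{proposition}\label{P:dec}
For all $r\ge1$,
\[
\Delta_n\lesssim r^{-1/12}+n^{-\delta}+\omega_n(r).
\]
In particular, $\Delta_n\to0$.
\end{proposition}

\begin{proof}
Put $\theta:=r^{-1/6}\vee n^{-1/2}$, which we may assume to be small. Let $\Gamma$ be the measure on quadruples $(S_0,\dots,S_3)$ given by \eqref{exact} without the factor $w$, restricted to
\[
n_0\le n^{1/4},\qquad n_1,n_2,n_3\ge\theta n.
\]
By \eqref{marg}, the law of the decomposition differs from $w\Gamma$ by a mass $\lesssim n^{-1/8}+\theta^{1/2}$. By \eqref{count}, on this set,
\begin{equation}\label{Gamma}
\Gamma(S_0,\dots,S_3)=\big(1+O(n^{-\delta})\big)\,\mathfrak a^2\lambda^{-n_0}n^{-1/2}\prod_{i=1}^3n_i^{-1/2}\p_{n_i}(S_i).
\end{equation}
In particular, $\Gamma$ has bounded mass.

Define $w_r$ as in \eqref{def-w}, with $S_i-v_i$ replaced by $B_r(S_i,v_i)$. Then $w_r\ge w$. The difference comes from configurations in which a vertex of some $S_i$, at distance more than $r$ from $v_i$, lands on another piece. By \eqref{mixture} and \eqref{Gamma}, for distinct $i,j\ge1$:
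\begin{enumerate}
\item the marginal of $(S_i-v_i,S_j-v_j)$ is $\lesssim\theta^{-1/2}\,\nu_{1/n}\otimes\nu_{1/n}$;
\item the marginal of $(S_0,S_i-v_i)$ is $\lesssim\lambda^{-|S_0|}\,\nu_{1/n}$.
\end{enumerate}
Using \eqref{meetfar} in the first case and \eqref{hitfar} in the second, we obtain
\[
\int(w_r-w)\,d\Gamma\lesssim\theta^{-1/2}r^{-1/6}+\sum_{k\ge1}k^{-3/2}\min(1,k/r)\lesssim r^{-1/12}.
\]

For a possible ball $b$, let $X_b(S)$ be the proportion of vertices $v\in S$ with $B_r(S,v)=b$. Then
\[
w_r=\sum_{b_1,b_2,b_3}\kappa(S_0,b_1,b_2,b_3)\,X_{b_1}(S_1)X_{b_2}(S_2)X_{b_3}(S_3),\qquad0\le\kappa\le|\N|^3.
\]
Replace the probability vectors $(X_b(S_i))_b$ by their limit $(c_{X_b})_b$, for $i=1,2,3$ in turn. At the $i$-th step the expression is $|\N|^3$ times an $r$-average of $S_i$. Given the sizes and the other pieces, $S_i$ is uniform under $\Gamma$, and $n_i\ge\sqrt n$. We arrive at a bounded function $\bar w(S_0)\ge0$ with
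\[
\int|w_r-\bar w|\,d\Gamma\lesssim\omega_n(r).
\]

By \eqref{Gamma}, the marginal of $(S_1,S_2,S_3)$ under $\bar w\Gamma$ is within $O(n^{-\delta}+\theta^{1/2})$ of a nonnegative combination of the laws $\q_{n-n_0}$, $1\le n_0\le n^{1/4}$. The mass of this combination differs from $1$ by at most the sum of the errors above, so we may normalize it. This proves the bound. The last assertion follows from \eqref{omega}.
\end{proof}

We record two facts on the sizes under $\overline\q_n$. Since $\sum_{a+b=j}(ab)^{-1/2}=\pi+O(j^{-1/2})$, with the sum over positive integers, we have
\begin{equation}\label{sizes}
\sum_{k=1}^{n-1}\Big|\overline\q_n(n_i=k)-\frac1{2\sqrt{nk}}\Big|\lesssim n^{-1/2},\qquad
\liminf_{n\to\infty}\overline\q_n\big(n_1,n_2,n_3\ge n/4\big)>0.
\end{equation}

\section{Exponential moments: proofs of \texorpdfstring{\eqref{cond-a} and \eqref{cond-b}}{the two estimates}}\label{s:exp}

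Both estimates follow from the next bound, whose constant does not depend on $F$.

\begin{proposition}\label{P:exp}
For every $\eps\in(0,1/4]$ there is $C_\eps$ with the following property. Let $F$ be translation invariant, and let $D\ge\max(1,|F(\{0\})|)$. Then there is $c\in\mathbb R$ such that, for all $n\ge1$,
\[
\e_n\Big[\exp\Big(\frac{|F-cn|}{C_\eps D\,n^{1/2+\eps}}\Big)\,;\ \partial F\le D\Big]\le C_\eps.
\]
\end{proposition}

Dividing $F$ by $D$, we may take $D=1$. Let $\G:=\{T:\partial F(T)\le1\}$. This class is closed under taking subtrees, and is unchanged when a multiple of $|T|$ is added to $F$. We count $\emptyset$ as a member. On $\G$ we have $|F(T)|\le(|F(\{0\})|+1)|T|$. The key step is to pass from size $N$ to size $MN$ at a cost of order $\sqrt M$.

\begin{lemma}\label{L:step}
There is a constant $A\ge8$, and for each integer $M\ge2$ a constant $N_0(M)$, with the following property. Suppose that $N\ge N_0(M)$, $0<s\le N^{-1/2}$, $|F(\{0\})|\le N^{1/8}$ and
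\[
\max_{n\le N}\e_n\big[e^{s|F|};\G\big]\le4.
\]
Then there is $c$, with $|c|\le A/(sN)$, such that
\[
\max_{n\le MN}\e_n\big[e^{s'|F-cn|};\G\big]\le4,\qquad s':=\frac s{A\sqrt M}.
\]
\end{lemma}

We postpone the proof of the lemma to the end of the section.

\begin{proof}[Proof of Proposition \ref{P:exp}]
Choose $M$ with $A\le M^\eps$, and then a large $N_0$. Put
\[
N_j:=M^jN_0,\qquad s_j:=(2N_0)^{-1}(A\sqrt M)^{-j}.
\]
Then $s_j\le N_j^{-1/2}$, and $s_jN_j$ starts at $1/2$ and grows by a factor of at least $2^{1/4}$ at each step. The hypothesis of Lemma \ref{L:step} holds for $(N_0,s_0)$, because $|F|\le2|T|$ on $\G$.

Apply the lemma repeatedly, subtracting $c_j|T|$ from the current function at step $j$, where $|c_j|\le A/(s_jN_j)$. We have $\sum_{i\ge j}|c_i|\lesssim(s_jN_j)^{-1}$. In particular the value at $\{0\}$ stays bounded by a constant, so the lemma remains applicable if $N_0$ is large. With $c:=\sum_jc_j$ we get $\e_n[e^{s_j|F-cn|};\G]\lesssim1$ for $n\le N_j$. For the smallest $j$ with $N_j\ge n$, we have $s_j^{-1}\lesssim_\eps n^{1/2+\eps}$.
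\end{proof}

\begin{proof}[Proof of \eqref{cond-a}]
Let $F$ satisfy \eqref{admissible}, and let $\eps<1/6$. For large $j$, Proposition \ref{P:exp} with $D=2^{j\eps}$ gives a constant $c_j$ such that
\[
\p_n\big(|F-c_jn|>n^{1/2+3\eps}\big)\lesssim_{\eps,k}n^{-k},\qquad2^j\le n\le2^{j+1},
\]
for every $k$. At $n=2^{j+1}$ this holds for both $c_j$ and $c_{j+1}$, so $|c_j-c_{j+1}|\lesssim2^{j(3\eps-1/2)}$ for large $j$. Hence $c_j$ converges at this rate to some $c$. This $c$ is the limit of $F/n$ in probability, so it does not depend on $\eps$. The displayed bound then holds with $c$ in place of $c_j$ and a constant times $n^{1/2+3\eps}$ as the threshold. Since $|F|\lesssim n$, and $\eps$ and $k$ are arbitrary, \eqref{cond-a} follows.
\end{proof}

\begin{proof}[Proof of \eqref{cond-b}]
For an $r$-average $X$, apply Proposition \ref{P:exp} to $|T|X(T)$, with $\eps=1/4$ and $D$ a large constant times $r^d$. The event $\{\partial F\le D\}$ is certain, so $\e_k|X-c|\lesssim r^dk^{-1/4}$, and necessarily $c=c_X$. Thus $\omega_n(r)\lesssim r^dn^{-1/8}$. Now take $r=\lceil n^{1/(16d)}\rceil$ in Proposition \ref{P:dec}.
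\end{proof}

\begin{proof}[Proof of Lemma \ref{L:step}]
The constants $c_0,C_1,C_2$ below depend only on the lattice, and not on $A$ or $M$. The notation $o(1)$ refers to $N\to\infty$ with $A$ and $M$ fixed, uniformly in $F$, $s$ and $N<n\le MN$.

Let $Y:=sF\one_\G$, so that $\e_k[e^{|Y|}]\le5$ for $k\le N$. Choose $c$ so that the numbers $\mu_k:=\e_k[Y]-sck$ satisfy
\begin{equation}\label{center}
\sum_{k=1}^Nk^{-1/2}\mu_k=0.
\end{equation}
Then $s|c|N\lesssim1$, and $|\mu_k|\lesssim1$ for $k\le N$. Let $\theta$ be one of $\pm1/(A\sqrt M)$, and put
\[
\psi(T):=e^{\theta s(F(T)-c|T|)}\one_\G(T),\qquad m_n:=\e_n[\psi].
\]
It suffices to show that $m_n\le2$ for $n\le MN$ and both signs of $\theta$. Since $\psi\le e^{\theta(Y-sc|T|)}$, Taylor's formula gives
\begin{equation}\label{base}
m_k\le\exp(\theta\mu_k+C_1\theta^2),\qquad k\le N.
\end{equation}
This is at most $2$ when $A$ is large.

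Next we derive a recursion for $N<n\le MN$. Lemma \ref{L:crit} applies to $\phi=e^{s|F|/4}\one_\G$. As $|\theta|\le1/8$, it gives $\e_k[\psi^2]\lesssim_M1$ for $k\le MN$. By \eqref{dom}, the product $\psi(T_1)\psi(T_2)\psi(T_3)$ has second moment $\lesssim_M1$, and the same is true under $\overline\q_n$. The event $\{n_0>n^{1/4}\}$ has probability $o(1)$ by \eqref{marg}. Outside it, \eqref{cut} gives $\psi(T)\le e^{o(1)}\prod_{i=1}^3\psi(T_i)$, because
\[
3s+s\,(N^{1/8}+1+|c|)\,n^{1/4}=o(1).
\]
Since $\Delta_n\to0$, the Cauchy--Schwarz inequality now yields
\begin{equation}\label{rec-m}
m_n\le\int m_{n_1}m_{n_2}m_{n_3}\,d\overline\q_n+o(1).
\end{equation}

We prove by induction on $n$ that
\begin{equation}\label{ind}
m_n\le\exp\big(A\theta^2(n/N-\tfrac12)\big),\qquad N<n\le MN.
\end{equation}
The right side lies between $1$ and $e^{1/A}\le2$, so this will finish the proof. Put
\[
U:=\sum_{i=1}^3\mu_{n_i}\one_{\{n_i\le N\}},\qquad Z:=\sum_{i=1}^3\min\Big(\frac{n_i}N,\frac12\Big)-\frac12.
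\]
Use \eqref{base} if $n_i\le N$, and the induction hypothesis if $N<n_i<n$. This gives
\[
m_{n_1}m_{n_2}m_{n_3}\le\exp\big(A\theta^2(n/N-\tfrac12)\big)\,e^{y},\qquad y:=\theta U+3C_1\theta^2-A\theta^2Z.
\]
Under $\overline\q_n$ we have $0\le Z\le1$, and $Z\ge1/4$ when all $n_i\ge n/4$. By \eqref{sizes}, the mean of $Z$ is at least some $c_0>0$. By \eqref{sizes} and \eqref{center}, the mean of $U$ is $o(1)$. Since $A|\theta|\le1$, we have $|y|\lesssim|\theta|$, and so $e^y\le1+y+C_2\theta^2$. Therefore
\[
\int e^y\,d\overline\q_n\le1+(3C_1+C_2-Ac_0)\theta^2+o(1)\le1-\theta^2+o(1),
\]
provided that $A\ge(3C_1+C_2+1)/c_0$. The number $\theta^2$ does not depend on $N$. For $N\ge N_0(M)$ it absorbs the error here and the one in \eqref{rec-m}, and \eqref{ind} follows.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{s:clt}

\subsection{Mean, variance and Gaussian limit}
We need the solution of a linear recursion.

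\begin{lemma}\label{L:toll}
For a real sequence $(x_k)_{k\ge1}$, put $\mathcal Lx_n:=\frac32n^{-1/2}\sum_{k<n}k^{-1/2}x_k$.
\begin{enumerate}
\item If $x_n=\mathcal Lx_n+O(n^\alpha)$ with $0\le\alpha<1$, then $x_n=an+O(n^\alpha)$ for some $a$.
\item Let $1\le b\le n$ be integers and $y\ge0$. If $x_k\le y$ for $k<b$, and $x_k\le\mathcal Lx_k+y$ for $b\le k\le n$, then $x_n\lesssim yn/b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_n:=\prod_{k<n}(1+\frac3{2k})$, which is a constant times $n^{3/2}(1+O(1/n))$. Put $s_n:=g_n^{-1}\sum_{k<n}k^{-1/2}x_k$. Then
\[
s_{n+1}-s_n=\frac{x_n-\mathcal Lx_n}{n^{1/2}g_{n+1}},\qquad\mathcal Lx_n=\tfrac32n^{-1/2}g_ns_n.
\]
In case (1), $s_n$ converges with error $O(n^{\alpha-1})$. In case (2), $s_b\lesssim y/b$ and $s_n-s_b\lesssim y\sum_{k\ge b}k^{-2}\lesssim y/b$.
\end{proof}

\begin{proof}[Proof of \eqref{meanvar} and \eqref{clt}]
Subtracting $c|T|$, we may assume that \eqref{cond-a} holds with $c=0$. By \eqref{cut}, \eqref{admissible}, \eqref{marg} and \eqref{cond-a},
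\begin{equation}\label{remainder}
\e_n\Big[\Big(F(T)-\sum_{i=1}^3F(T_i)\Big)^2\Big]\lesssim\e_n[(\partial F)^2]+\sum_{k\le n}k^{-3/2}\,\e_k[F^2]\lesssim n^{2/3}.
\end{equation}
The sum $\sum_{i=1}^3F(T_i)$ has $L^4$ norm $\lesssim_\eps n^{1/2+\eps}$, both under its true law and under $\overline\q_n$. By \eqref{cond-b} and the Cauchy--Schwarz inequality, changing the law to $\overline\q_n$ moves its $j$-th moment by $O(n^{j/2-\delta})$, for $j=1,2$.

Let $\mu_n:=\e_n[F]$ and $v_n:=\e_n[F^2]$. With \eqref{sizes} we obtain
\[
\mu_n=\mathcal L\mu_n+O(n^{1/2-\delta}).
\]
Since $\mu_n=o(n)$, Lemma \ref{L:toll}(1) gives $\mu_n=O(n^{1/2-\delta})$. Under $\overline\q_n$ the branches are independent given their sizes, so the cross terms in the second moment are $O(n^{1-2\delta})$. Hence
\[
v_n=\mathcal Lv_n+O(n^{1-\delta}),
\]
and $v_n=\sigma^2n+O(n^{1-\delta})$ for some $\sigma\ge0$. This proves \eqref{meanvar}.

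Fix $\delta\le1/6$ for which \eqref{meanvar} and \eqref{cond-b} hold. For real $t$, let $x_k:=|\e_k[e^{itF}]-e^{-\sigma^2t^2k/2}|$. By Taylor's formula and \eqref{cond-a},
\begin{equation}\label{small}
x_k\lesssim_\eps|t|k^{1/2-\delta}+t^2k^{1-\delta}+|t|^3k^{3/2+\eps}.
\end{equation}
On the other hand, \eqref{remainder} and \eqref{cond-b} show that $\e_k[e^{itF}]$ is within $O(|t|k^{1/3}+k^{-\delta})$ of $\int\prod_{i=1}^3\e_{n_i}[e^{itF}]\,d\overline\q_k$. Compare each factor with $e^{-\sigma^2t^2n_i/2}$, and use \eqref{sizes} and $0\le k-\sum_in_i\le k^{1/4}$. This gives
\begin{equation}\label{large}
x_k\le\mathcal Lx_k+C\big(k^{-\delta}+|t|k^{1/3}+t^2k^{1/4}\big).
\end{equation}
Take $t=\xi/\sqrt n$, $\eta=\delta/4$, $\eps=\eta/4$ and $b=\lceil n^{1-\eta}\rceil$. Apply Lemma \ref{L:toll}(2), using \eqref{small} for $k<b$ and \eqref{large} for $b\le k\le n$. We get
\[
x_n\lesssim(1+|\xi|^3)\,n^\eta\big(b^{-\delta}+n^{-3\eta/2+\eps}\big)\lesssim(1+|\xi|^3)\,n^{-\eta/4}.
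\]
Also $x_n\lesssim|\xi|$, since $v_n\lesssim n$. If $\sigma>0$, Esseen's smoothing inequality bounds the left side of \eqref{clt} by a constant times
\[
\frac1K+\int_{-K}^K\frac{x_n}{|\xi|}\,d\xi\lesssim\frac1K+n^{-\eta/4}(\log n+K^3),\qquad K\ge1.
\]
The choice $K=n^{\eta/16}$ proves \eqref{clt}, with a smaller $\delta$.
\end{proof}

\subsection{Positivity of \texorpdfstring{$\sigma$}{sigma}}
Let $F$ be a local statistic. If $F(T)-a|T|$ is bounded for some $a$, then $a=c$ and $\sigma=0$. The next proposition therefore completes the proof of Theorem \ref{T:main}. Its proof switches between two patterns, as in \cite{Kesten,Madras}.

\begin{proposition}\label{P:pos}
If $F(T)-a|T|$ is unbounded for every $a\in\mathbb R$, then $\sigma>0$.
\end{proposition}

\begin{proof}
On straight paths of unit steps in direction $\be_1$, we have $F(T)=a|T|+O(1)$ for some $a$. So we can find a tree $S$ and such a path $S'$, with $|S|=|S'|$ and $|F(S)-F(S')|$ as large as we wish. Translate them so that both contain $0$ and lie in $\{x\cdot\be_1\le0\}$. Let $\Lambda=[-\ell,\ell]^d$ contain all points within sup-distance $2\rho$ of $S\cup S'$. Let $I$ be the path of unit steps from $0$ to $(\ell+1)\be_1$. The difference $F(S\cup I)-F(S)-F(I)$ involves only vertices in $[-2\rho,2\rho]^d$, so it is bounded in terms of $f$ and $\rho$. The same holds for $S'$. We may thus fix $S$ so that
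\[
J:=F(S\cup I)-F(S'\cup I)\ne0.
\]

Call $\Lambda+x$ a \emph{slot} of $T$ if $T-x$ is the union of $S\cup I$ or $S'\cup I$ with a tree that avoids $\Lambda$ and contains $(\ell+1)\be_1$. Switching from $S'$ to $S$ in a slot preserves the size and changes $F$ by $J$. It does not affect whether a disjoint box is a slot.

We claim that $\p_n(\Lambda\text{ is a slot})\ge c_1>0$ for infinitely many $n$. By \eqref{hit}, there is $R>\ell$ such that $T+R\be_1$ avoids $\Lambda$ with $\nu_z$-probability at least $1/2$, for all $z$. Letting $z\to0$ in \eqref{mixture}, we see that this has $\p_m$-probability at least $1/3$ for infinitely many $m$. Given such a $T$, join $S$ to $T+R\be_1$ by following the positive first axis from $0$ up to its first vertex in $T+R\be_1$. The new tree has $\Lambda$ as a slot, and its size lies between $m$ and $m+|S|+R$. It arises from at most $R$ trees $T$. The claim now follows from \eqref{count}.

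The origin is a uniform vertex, so for these $n$ the expected number of slots is at least $c_1n$. Keep only the boxes $\Lambda+x$ with $x$ in one coset of $(2\ell+1)\z^d$, and discard the one containing $0$. The remaining boxes are disjoint. For a suitable coset, the expected number of slots among them is at least $c_1(2\ell+1)^{-d}n-1$. Condition on $T$ up to switches in these slots. The contents of the slots are then independent and uniform on $\{S,S'\}$. Hence
\[
\Var_n(F)\ge\tfrac14J^2\big(c_1(2\ell+1)^{-d}n-1\big)
\]
for infinitely many $n$, and \eqref{meanvar} gives $\sigma>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
(1) Translate the pattern so that $0$ is a vertex of $P_1$ or an endpoint of an edge of $P_1$. The count then has the form \eqref{def-F} with $f\in\{0,1\}$, and $c>0$ by Madras' theorem. Suppose that $\sigma=0$, so that $F(T)-c|T|$ is bounded. On long straight paths $F(T)/|T|$ tends to $0$ or $1$, so $c=1$. If $P_1$ involves a site $x\ne0$, then $F$ vanishes on paths along a coordinate axis that misses $x$, a contradiction. Otherwise $P_1=\{0\}$ and $P_2\ne\emptyset$. Take the origin together with one element of $P_2$, and extend $k$ distant translates of this configuration to a lattice tree $T$. Then $F(T)\le|T|-k$, which is again a contradiction for large $k$.

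(2) Since $\e_n[f]=\e_n[F]/n\to c$ for every $f$ as in \eqref{def-F}, the laws $\p_n$ converge weakly to a law $\p_\infty$ on acyclic subgraphs. The component of the origin is infinite, because $|B_r(T,0)|>r$ whenever $|T|>r$. By \eqref{mixture}, $\nu_z$ also converges to $\p_\infty$ as $z\to0$. The event in \eqref{hitfar} depends on finitely many vertices and edges, so that bound holds under $\p_\infty$. Letting $r\to\infty$ shows that the limit is almost surely connected.
\end{proof}

\end{document}
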